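\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\hU}{\hat{U}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

\title[Groups generated along the first row]{Twisted invariants of groups generated along the first row}
\author{Claude}
\date{Autonomous unpublished manuscript}

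\begin{document}

\begin{abstract}
Let $\hU=U\rtimes\CC^*$ be a subgroup of $\GL(n)$ generated along its first row, and let $\tU$ be the associated subgroup of $\SL(n)$. A theorem of B\'erczi and Kirwan asserts that, for any linear action of $\SL(n)$ on a projective variety, twisting by a rational character from an explicit interval makes the $\tU$-invariants finitely generated and yields a categorical quotient. We show that this is false as stated: finite generation can fail for the standard action on $\PP^{100}$. We then give a short proof of a corrected theorem, in which the character is compared with the largest weight $\beta$ of the linearisation. At and above $\beta$ the conclusions hold for every $\hU$. Just below $\beta$ they hold for all actions if and only if the Lie algebra of $U$ satisfies a condition of linear algebra. The reparametrisation groups of jets satisfy this condition.
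\end{abstract}

\maketitle

\section{Introduction}

When a reductive group acts linearly on a projective variety, the invariants are finitely generated and define a categorical quotient of the semistable locus \cite{GIT}. Both statements can fail for other groups. In \cite{BK} B\'erczi and Kirwan proposed a class of non-reductive groups for which both are restored by twisting the linearisation. The aim of this paper is a simple proof of their main theorem. That aim cannot be met in full, because the theorem is false as stated. We therefore give a counterexample, and then prove a corrected theorem.

All varieties are complex and irreducible. Let $n\geq2$, fix integers $1=\omega_1<\omega_2\leq\dots\leq\omega_n$, and write $|\omega|$ for their sum. A subgroup of $\GL(n)$ is \emph{generated along the first row} with these weights if it has the form
\begin{equation}\label{form}
\hU=\left\{\begin{pmatrix}
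\alpha_1&\alpha_2&\alpha_3&\cdots&\alpha_n\\
0&\alpha_1^{\omega_2}&p_{2,3}(\alpha)&\cdots&p_{2,n}(\alpha)\\
\vdots&&\ddots&&\vdots\\
0&0&0&\cdots&\alpha_1^{\omega_n}
\end{pmatrix}:\alpha\in\CC^*\times\CC^{n-1}\right\}=U\rtimes\CC^*
\end{equation}
for polynomials $p_{i,j}$. Here $U$ is given by $\alpha_1=1$, and $\CC^*$ consists of the matrices $\diag(t^{\omega_1},\dots,t^{\omega_n})$. The motivating example is the group $\GG_n$ of $n$-jets of reparametrisations of $(\CC,0)$. Let $\tU=\SL(n)\cap\hU Z(\GL(n))$ and
\[
\lambda(t)=\diag(t^{n\omega_1-|\omega|},\dots,t^{n\omega_n-|\omega|}).
\]
Then $\tU=U\rtimes T$, where $T$ is generated by $\lambda(\CC^*)$ and the centre of $\SL(n)$. The weights $n(1-\omega_j)$, $j\geq2$, of $\lambda$ on $\lieu=\mathrm{Lie}\,U$ are negative. Everything below holds equally for the identity component of $\tU$.

Let $\SL(n)$ act linearly on a projective variety $X$ with an ample line bundle $L$. We view $R=\bigoplus_{m\geq0}H^0(X,L^{\otimes m})$ as the algebra of functions on the affine cone $C=\Spec R$. Given a character $\chi$ of $\tU$ with $\chi(\lambda(t))=t^{r_\chi}$, and an integer $c>0$, put $\theta=r_\chi/c$. The invariants for the twisted linearisation $L_\chi^{\otimes c}$ form the algebra
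\[
S=\bigoplus_{m\geq0}\{f\in R_{cm}: f(hx)=\chi(h)^mf(x)\text{ for all }h\in\tU,\ x\in C\}.
\]
Let $X^{ss}$ be the union of the open sets $X_f$ for $f\in S_m$, $m>0$, and let $\phi:X^{ss}\to\Proj S$ be the natural morphism. Let $X^s$ consist of the points of $X^{ss}$ with finite stabiliser and with orbit closed in $X^{ss}$. The conclusions at issue are the following.
\begin{enumerate}
\item[(Q)] The algebra $S$ is finitely generated. The morphism $\phi$ is a surjective categorical quotient, which identifies two points exactly when their orbit closures meet in $X^{ss}$. The set $X^s$ is open, and $\phi$ restricts to a geometric quotient from $X^s$ onto an open subset of $\Proj S$.
\end{enumerate}
These are asserted in \cite[Theorem 1.1 and \S5.4]{BK} whenever $\chi/c$ is \emph{well-adapted}, which there means
\begin{equation}\label{wa}
|\omega|-n-\gamma<\frac{\theta}{|\omega|}<|\omega|-n
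\end{equation}
for a certain gap $\gamma=\omega_{i+1}-\omega_i$ between consecutive weights. This interval does not depend on $L$, and it is non-empty when the weights are distinct.

\begin{theorem}\label{false}
There are a subgroup $\hU$ of $\GL(101)$, generated along the first row with distinct weights, and integers $w_-<0<w_+$ with the following property. Let $\SL(101)$ act in the standard way on $X=\PP^{100}$ and $L=\calo(k)$, $k\geq1$. If $kw_-<\theta<kw_+$, then $S$ is not finitely generated. For all other $\theta$, $\Proj S$ is empty or a point.

In particular, any well-adapted $\chi/c$ and any $k>|\theta|$ give a counterexample to \cite[Theorem 1.1]{BK}.
\end{theorem}

Changing the sign or the normalisation of characters, or asking $c$ to be more divisible, does not avoid this example. Even for $\GG_3$ the interval \eqref{wa} does not guarantee that $\phi$ is surjective (Example \ref{G3}).

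The correction is to let the character depend on $L$, as is done in \cite{BDHK1,BDHK2}. Say that $f\in R$ has weight $\wt f=w$ if $f(\lambda(t)x)=t^wf(x)$. Let $\beta$ be the largest value of $\wt f/\deg f$ for non-zero weight vectors $f\in R_m$, $m>0$. Let $X^0$ be the open set where some weight vector attaining $\beta$ is non-zero, and let $Z$ be the common zero set of those not attaining it. Finally, call a proper non-zero subspace $W$ of $\CC^n$ \emph{extremal} if for some $a$
\[
\langle e_i:\omega_i>a\rangle\subseteq W\subseteq\langle e_i:\omega_i\geq a\rangle .
\]
For distinct weights these are just the subspaces $\langle e_{l+1},\dots,e_n\rangle$, $0<l<n$.

\begin{theorem}\label{main}
Let $\hU\leq\GL(n)$ be generated along the first row.
\begin{enumerate}
\item[(i)] For every $(X,L)$ as above, {\rm(Q)} holds when $\theta\geq\beta$. Here $X^s=\emptyset$, while $X^{ss}=X^0$ if $\theta=\beta$ and $X^{ss}=\emptyset$ if $\theta>\beta$.
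\item[(ii)] Suppose that no non-zero element of $\lieu$ preserves an extremal subspace. Then for every $(X,L)$ there is $\epsilon>0$ such that {\rm(Q)} holds when $\beta-\epsilon<\theta<\beta$, with $X^s=X^{ss}=X^0\setminus UZ$.
\item[(iii)] If the hypothesis of {\rm(ii)} fails, there is a pair $(X,L)$ with $\beta>0$ for which {\rm(Q)} fails whenever $0<\theta<\beta$.
\end{enumerate}
\end{theorem}

Part (i) proves, with no extra hypothesis, the assertion in the abstract of \cite{BK} that (Q) holds for a suitable character. Its quotients are degenerate, but by Theorem \ref{false} this is unavoidable in that generality. Part (ii) gives projective geometric quotients, and applies to every $\GG_n$ (Example \ref{jets}). Part (iii) shows that its hypothesis cannot be weakened.

\begin{rem}
The argument of \cite[\S5]{BK} uses the bundle $\calo(p)\boxtimes L^{\otimes q}$ on $\overline{\GL(n)/\hU}\times X$, twisted by $\chi$, where $r_\chi/p$ satisfies \eqref{wa} and $p\gg q$. Its conclusion is stated for $L_\chi^{\otimes p}$, but this bundle restricts on $X$ to $L^{\otimes q}$. So the statement which that argument addresses is (Q) for $\theta=r_\chi/q$ with $p\gg q$. That statement is true. If $n\geq3$ the left side of \eqref{wa} is positive, so $\theta>\beta$ for $p\gg q$, and Theorem \ref{main}(i) applies with $X^{ss}=\emptyset$. For $n=2$ see Example \ref{two}.
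\end{rem}

The proof in \cite{BK} embeds $\GL(n)/\hU$ in a Grassmannian, studies the boundary, and applies a criterion for finite generation. None of these steps is needed here. We grade $R$ by the distance from the weight $\beta$. As $\lieu$ lowers this grading, (i) is immediate. For (ii), a triangular system of equations gives local slices, and an integrality argument gives finite generation.

These last two steps reprove a form of the $\hU$-theorem of B\'erczi, Doran, Hawes and Kirwan \cite{BDHK1,BDHK2}, to whom the idea of localising at sections of extremal weight is due. The quotient at $\theta=\beta$ is also noted in \cite{BDHK2}. Later proofs and extensions were given by Qiao \cite{Qiao}, by Modin \cite{Modin}, and by Hamilton, Hoskins and Jackson, whose construction by local slices \cite[Theorem 4.12]{HHJ} is the closest to ours; see also the earlier work of Greuel and Pfister \cite{GP}. No novelty is claimed for the $\hU$-theorem or for the use of slices, but none of these results is assumed. Theorem \ref{false} and the criterion in Theorem \ref{main} appear to be new.

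In \S2 we list the classical results used and introduce the grading. In \S3 we construct quotients for $\theta$ just below $\beta$, and in \S4 we build the group of Theorem \ref{false}. Both theorems are proved in \S5, and \S6 treats reparametrisation groups and the case $n=2$.

\section{Classical invariant theory and the depth grading}

Apart from Nagata's counterexample, stated in \S4, we quote four standard results.
\begin{enumerate}
\item[(F1)] The invariants of a reductive group acting on an affine variety are finitely generated, and they define a geometric quotient if all stabilisers are finite. Property (Q) holds for ample linearisations of actions of reductive groups on projective varieties \cite[Chapter 1]{GIT}.
\item[(F2)] Let $A'\subseteq A$ be subalgebras of a finitely generated $\CC$-domain. If $A'$ is finitely generated and $A$ is integral over $A'$, then $A$ is finitely generated. This follows from Noether's theorem on the finiteness of integral closure \cite[Corollary 13.13]{Eis}, since the extension of fraction fields is finite.
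\item[(F3)] When a reductive group acts on an affine variety, points with closed orbits have reductive stabilisers \cite{Mat}.
\item[(F4)] A Lie subalgebra of $\mathfrak{sl}(n)$ acting irreducibly on $\CC^n$ is semisimple \cite[\S19.1]{Hum}.
\end{enumerate}

In this section and the next, the action of $\SL(n)$ and the form \eqref{form} play no role. We need only a linear action of $\tU=U\rtimes T$, where $U$ is unipotent, $T$ is a one-dimensional diagonalisable group with identity component $\lambda(\CC^*)$, and $\lambda$ has negative weights on $\lieu$.

The group $\TT=T\times\CC^*$ acts on $C$, the second factor by scaling. Call its eigenvectors in $R$ \emph{homogeneous}. They span $R$ and $R^U$, and finitely many of them generate $R$. Hence $\beta$ exists and is rational. The \emph{depth} of a homogeneous $f$ is
\[
\delta(f)=\beta\deg f-\wt f\geq0 .
\]
The elements of depth zero span a subalgebra $R^0$, generated by the generators of $R$ of depth zero. Those of positive depth span a complementary ideal, so $Z=\Proj R^0$. The subgroup $\lambda$ fixes each point of $Z$ and acts with weight $\beta$ on the line above it in $C$. For $x\in X^0$ we have $\lim_{t\to\infty}\lambda(t)x\in Z$. A subscript $+$ will denote the part of positive degree of an algebra.

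For $\xi$ in the Lie algebra of a group acting on $C$, put $(\xi f)(x)=\frac{d}{ds}f(\exp(s\xi)x)|_{s=0}$. If $\mathrm{Ad}\,\lambda(t)\xi=t^e\xi$, then $\xi$ subtracts $e$ from weights, so
\begin{equation}\label{shift}
\xi f=0\quad\text{or}\quad\delta(\xi f)=\delta(f)+e .
\end{equation}
Thus $\lieu$ strictly lowers depth, and in particular $R^0\subseteq R^U$.

Since $\lambda(\CC^*)$ has finite index in $T$,
\begin{equation}\label{power}
\text{every homogeneous $f\in R^U$ with $\wt f=\theta\deg f$ has a power in $S$.}
\end{equation}
Finally, for non-zero $f\in S_m$ with $m>0$, the open subset $\Spec S_{(f)}$ of $\Proj S$ has preimage $X_f$ under $\phi$, and
\begin{equation}\label{local}
S_{(f)}=\big((R^U)_f\big)^{\TT}=\calo(X_f)^{\tU}.
\end{equation}

\section{Quotients near the extremal weight}

Let $d$ be the largest dimension of a $U$-orbit in $X$. This section proves the following form of the $\hU$-theorem.

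\begin{theorem}\label{uhat}
Suppose that $\dim Uz=d$ for all $z\in Z$. Then there is $\epsilon>0$ such that, if $\beta-\epsilon<\theta<\beta$, the algebra $S$ is finitely generated, $X^{ss}=X^0\setminus UZ$, and $\phi$ is a geometric quotient with fibres of dimension $d+1$.
\end{theorem}

\subsection{The construction of slices}

\begin{lemma}\label{slice}
Let $z\in Z$ satisfy $\dim Uz=d$. There are a homogeneous $\sigma\in R^0_+$ with $\sigma(z)\neq0$, a $\TT$-invariant closed subvariety $Y\subseteq C_\sigma$, and an isomorphism $C_\sigma\cong\CC^d\times Y$ taking the orbit $Uy$ to $\CC^d\times\{y\}$ for each $y\in Y$. In particular, restriction gives a $\TT$-equivariant isomorphism $(R^U)_\sigma\cong\calo(Y)$.
\end{lemma}

\begin{proof}
Unipotent groups have no non-trivial characters, so the $U$-orbits in $C\setminus\{0\}$ have the same dimensions as their images in $X$. Let $\hat z\in C\setminus\{0\}$ lie over $z$. Choose $T$-eigenvectors $\xi_1,\dots,\xi_d\in\lieu$ whose vector fields are linearly independent at $\hat z$, and let $\xi_i$ lower depth by $\nu_i>0$. Since homogeneous elements span $R$, there are homogeneous $f_1,\dots,f_d$ such that the homogeneous element $\Delta=\det(\xi_if_j)$ is non-zero at $\hat z$. Renumber the $f_j$ so that $(\xi_jf_j)(\hat z)\neq0$ for all $j$. Let $\sigma$ be the product of $\Delta$ with any homogeneous element of $R_+$ not vanishing at $\hat z$. Elements of positive depth vanish at $\hat z$, so $\delta(\sigma)=0$ and $\delta(f_j)=\nu_j$.

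By \eqref{shift}, $\xi_{i_1}\cdots\xi_{i_k}f_j=0$ whenever $\nu_{i_1}+\dots+\nu_{i_k}>\nu_j$. Put $u(a)=\exp(\sum a_i\xi_i)$ for $a\in\CC^d$. Taylor's formula gives
\[
f_j(u(a)x)=\sum_{i:\,\nu_i=\nu_j}a_i\,(\xi_if_j)(x)+P_j(a,x),
\]
where $P_j$ is a polynomial, with coefficients in $R$, in those $a_i$ with $\nu_i<\nu_j$. The matrix $(\xi_if_j)$ is block triangular, so its diagonal blocks are invertible on $C_\sigma$. Solving in order of increasing $\nu_j$, we find that for $x\in C_\sigma$ the equations
\[
f_1(u(a)x)=\dots=f_d(u(a)x)=0
\]
have a unique solution $a(x)$, and that it is a regular function of $x$.

Let $Y$ be the common zero set of the $f_j$ in the $U$-invariant open set $C_\sigma$. Then $(a,y)\mapsto u(a)^{-1}y$ is an isomorphism $\CC^d\times Y\to C_\sigma$, with inverse $x\mapsto(a(x),u(a(x))x)$. The image of $\CC^d\times\{y\}$ is a closed $d$-dimensional subset of $Uy$. As $Uy$ is irreducible of dimension at most $d$, the two are equal.
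\end{proof}

\subsection{Finite generation}

Assume now the hypothesis of Theorem \ref{uhat}. Lemma \ref{slice} provides $\sigma_1,\dots,\sigma_r$ with no common zero on $Z=\Proj R^0$, and slices $Y_1,\dots,Y_r$. By the Nullstellensatz,
\begin{equation}\label{null}
\text{for each $N$, some power of $R^0_+$ lies in $\sigma_1^NR^0+\dots+\sigma_r^NR^0$.}
\end{equation}
In particular the sets $X_{\sigma_i}$ cover $X^0$.

The algebras $R^0$ and $(R^U)_{\sigma_i}\cong\calo(Y_i)$ are finitely generated. We can therefore choose homogeneous $b_1,\dots,b_l\in R^U_+$ generating an algebra $B\supseteq R^0$ with $B_{\sigma_i}=(R^U)_{\sigma_i}$ for all $i$. By \eqref{null},
\begin{equation}\label{conductor}
\text{for each $f\in R^U$ there is $N$ with $(R^0_+)^Nf\subseteq B$.}
\end{equation}
Fix a rational $\epsilon>0$ such that $\delta(b_j)>\epsilon\deg b_j$ whenever $\delta(b_j)>0$. Let $A$ be the subalgebra of $R^U$ spanned by the homogeneous $f$ with $\delta(f)\leq\epsilon\deg f$. The next proof adapts the integrality argument of \cite[proof of Theorem II.5.19]{Har}.

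\begin{lemma}\label{fg}
The algebra $A$ is finitely generated, and every homogeneous $f\in A_+$ has a power in $\sigma_1R^U+\dots+\sigma_rR^U$.
\end{lemma}

\begin{proof}
The algebra $A'=A\cap B$ is spanned by the monomials in the $b_j$ whose exponents satisfy one homogeneous rational linear inequality. So it is finitely generated, by Gordan's lemma. By the choice of $\epsilon$, each such non-constant monomial involves some $b_j$ of depth zero. Hence $A'_+\subseteq R^0_+B$.

Let $f\in A$. By \eqref{conductor} we have $(A'_+)^Nf\subseteq A\cap B=A'$ for some $N$. For large $M$, the ideal $J=\bigoplus_{m\geq M}A'_m$ lies in $(A'_+)^N$, and therefore $fJ\subseteq J$. As $J$ is non-zero and finitely generated, and $R$ is a domain, $f$ is integral over $A'$. Thus $A$ is finitely generated by (F2).

If $f$ is homogeneous of positive degree, a homogeneous equation of integral dependence shows that a power of $f$ lies in $A'_+A\subseteq R^0_+R^U$. Now apply \eqref{null}.
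\end{proof}

\subsection{The quotient map}

\begin{proof}[Proof of Theorem \ref{uhat}]
Let $0<\beta-\theta<\epsilon$. Homogeneous elements of $S$ satisfy $\delta(f)=(\beta-\theta)\deg f$, so $S\subseteq A$. In fact $S=A^D$, where $D$ is the diagonalisable group $\{(t,s)\in\TT:\chi(t)s^c=1\}$. Hence $S$ is finitely generated by Lemma \ref{fg} and (F1).

Let $f\in S_+$ be homogeneous, and put $V=\Spec(R^U)_f$. By Lemma \ref{fg} the $\sigma_i$ generate the unit ideal of $(R^U)_f$, so the sets $V_{\sigma_i}\cong(Y_i)_f$ cover $V$. Over $V_{\sigma_i}$ the map $C_f\to V$ is the projection $\CC^d\times(Y_i)_f\to(Y_i)_f$. So $V$ is an affine variety, and is a geometric quotient of $C_f$ by $U$.

At each point of $V$, both $f$ and some $\sigma_i$ are non-zero. Since $\theta\neq\beta$, they transform by independent characters of the two-dimensional group $\TT$. So $\TT$ acts on $V$ with finite stabilisers. By (F1) and \eqref{local}, $V\to\Spec S_{(f)}$ is a geometric quotient by $\TT$. Hence $\Spec S_{(f)}$ is a geometric quotient of $C_f$ by $\tU\times\CC^*$, and so of $X_f$ by $\tU$. The fibres in $X_f$ have dimension $d+1$.

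It remains to identify $X^{ss}$. Each $f$ as above has $X_f\subseteq X^0$, by Lemma \ref{fg}. It is $U$-invariant and of positive depth, so it vanishes on $UZ$. Conversely let $x\in X_{\sigma_i}\setminus UZ$. After moving $x$ by $U$ we may lift it to $\hat x\in Y_i$. As $x\notin Z$, some homogeneous element of $R$ of positive depth is non-zero at $\hat x$. Its restriction to $Y_i$ extends to an element of $(R^U)_{\sigma_i}=B_{\sigma_i}$ of the same depth. Hence $b_j(\hat x)\neq0$ for some $b_j$ of positive depth. Since $0<\beta-\theta<\delta(b_j)/\deg b_j$, \eqref{power} shows that some non-constant monomial in $\sigma_i$ and $b_j$ lies in $S$. Thus $x\in X^{ss}$.
\end{proof}

\section{Nagata's counterexample and the first row}

We use Nagata's theorem in its original form.

\begin{theorem}[\cite{Nag}]\label{nagata}
Let $K$ be a field of characteristic zero containing elements $q_{ji}$ $(1\leq j\leq3,\ 1\leq i\leq16)$ algebraically independent over $\mathbb{Q}$. Let
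\[
\Gamma=\Big\{a\in K^{16}:\sum_iq_{ji}a_i=0\text{ for }j=1,2,3\Big\}
\]
act on $K[y_1,\dots,y_{16},z_1,\dots,z_{16}]$ by $y_i\mapsto y_i+a_iz_i$, $z_i\mapsto z_i$. Then the $K$-algebra of invariants is not finitely generated.
\end{theorem}

To obtain distinct weights we turn the $q_{ji}$ into variables. (Enlarging the group and the representation together is a device also used in \cite{AC}.) Give $\CC^{101}$ the following coordinates and weights $\omega$, where $1\leq i\leq16$ and $1\leq j\leq3$:
\[
\begin{array}{c|ccccccc}
\text{coordinate}&x_0&x_i&v_j&q_{ji}&y_i&z_i&s\\ \hline
\omega&1&1+i&20j&20j+i&100i&101i&2000
\end{array}
\]
These weights are distinct, and we order the coordinates by increasing weight. Let $U$ consist of the linear maps
\begin{equation}\label{action}
x_0\mapsto x_0+\sum_ia_ix_i+\ell,\qquad v_j\mapsto v_j+\sum_ia_iq_{ji},\qquad y_i\mapsto y_i+a_iz_i
\end{equation}
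which fix the remaining coordinates, where $a\in\CC^{16}$ and $\ell$ is any linear form in $v,q,y,z,s$. These maps form a group, and the parameters $a$ add under composition. Let $E\subseteq\CC[v,q,y,z]$ be the algebra of invariants for the action of $\CC^{16}$ given by the last two formulas in \eqref{action}.

\begin{prop}\label{group}
The group $U$ is the unipotent radical of a group $\hU$ of the form \eqref{form} with the above weights. The algebra of $U$-invariant polynomials on $\CC^{101}$ is $E[x_1,\dots,x_{16},s]$, and $E$ is not finitely generated.
\end{prop}

\begin{proof}
In the matrix of \eqref{action}, the parameter $a_i$ occurs only where the weight of the column exceeds that of the row by $i$. So $U$ is upper unitriangular and is normalised by the matrices $\diag(t^{\omega_1},\dots,t^{\omega_n})$. Let $\hU$ be the group of products $\diag(t^{\omega_1},\dots,t^{\omega_n})u$ with $u\in U$. The first row $\alpha$ of such a product is an arbitrary element of $\CC^*\times\CC^{100}$, with $\alpha_1=t$ and $\alpha_{i+1}=ta_i$ for $1\leq i\leq16$. In a row of weight $\omega>1$, each off-diagonal entry is zero or has the form $t^\omega a_i=\alpha_1^{\omega-1}\alpha_{i+1}$. So $\hU$ has the form \eqref{form}.

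A $U$-invariant polynomial is unchanged when multiples of $s$ are added to $x_0$, so it does not involve $x_0$. This gives the second assertion.

Put $K=\CC(q)$. Inverting the non-zero elements of $\CC[q]\subseteq E$ gives the $K$-algebra $K[v,y,z]^{\CC^{16}}$. This equals $K[v,y,z]^{K^{16}}$, as both are the common kernel of the same sixteen derivations. Write $K^{16}=\Gamma\oplus\Gamma'$. The group $\Gamma'$ acts simply transitively by translations on the coordinates $v$. Setting $v=0$ therefore gives a $\Gamma$-equivariant isomorphism $K[v,y,z]^{\Gamma'}\cong K[y,z]$. So this localisation of $E$ is isomorphic to $K[y,z]^\Gamma$, and by Theorem \ref{nagata} $E$ cannot be finitely generated.
\end{proof}

\section{Proof of the theorems}

\subsection{Failure of finite generation}

\begin{proof}[Proof of Theorem \ref{false}]
Take $\hU$ from Proposition \ref{group}, and put
\[
w_-=\wt x_1=2\cdot101-|\omega|<0,\qquad w_+=\wt s=2000\cdot101-|\omega|>0 .
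\]
Every coordinate other than $x_0$, $x_1$ and $s$ has $\lambda$-weight strictly between these two. So if $\theta\notin(kw_-,kw_+)$, then $S$ is a graded subalgebra of $\CC[x_1]$ or of $\CC[s]$, and $\Proj S$ is empty or a point.

Suppose that $w_-<\theta/k<w_+$. Let $\pi:E[x_1,\dots,x_{16},s]\to E$ be the homomorphism which sets all the $x_i$ and $s$ equal to $1$. The algebra $E$ is graded by polynomial degree and by weight. Let $g\in E$ have polynomial degree $e$ and weight $w$. There are positive integers $p,a,b$ with
\[
p\,(w-e\theta/k)+a\,(w_--\theta/k)+b\,(w_+-\theta/k)=0,
\]
because the last two brackets have opposite signs. Then $f=(g^px_1^as^b)^k$ is a homogeneous element of $R^U$ with $\wt f=\theta\deg f$. By \eqref{power}, a power of $g$ lies in $\pi(S)$. Hence $E$ is integral over $\pi(S)$. If $S$ were finitely generated, then so would be $\pi(S)$ and, by (F2), $E$. This contradicts Proposition \ref{group}.
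\end{proof}

\subsection{Characters at and above the extremal weight}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\theta>\beta$ then $S=\CC$ and $X^{ss}=\emptyset$. Let $\theta=\beta$. The $T$-invariant sections of the powers of $L_\chi^{\otimes c}$ have depth zero, so they are $U$-invariant. Thus $S$ is the algebra of $T$-invariants. By (F1) it is finitely generated, and $\phi$ is a surjective categorical quotient for $T$ which identifies two points only if the closures of their $T$-orbits meet in $X^{ss}$. Since $\phi$ is $\tU$-invariant, it is also a categorical quotient for $\tU$, and it identifies two points exactly when the closures of their $\tU$-orbits meet in $X^{ss}$. By \eqref{power}, $X^{ss}=X^0$. A closed orbit in $X^0$ meets $Z$, which is fixed by $\lambda$, so $X^s=\emptyset$.
\end{proof}

\subsection{Characters just below the extremal weight}

The action of $\SL(n)$ enters through the next lemma.

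\begin{lemma}\label{stab}
If $\beta>0$ and $z\in Z$, then the Lie algebra $\mathfrak{s}$ of the stabiliser of $z$ in $\SL(n)$ preserves an extremal subspace.
\end{lemma}

\begin{proof}
The stabiliser contains $\lambda$, which acts with weight $\beta\neq0$ on the line above $z$. So $\mathfrak{s}$ has a non-zero character and is not semisimple. By (F4) it preserves a proper non-zero subspace $W$ of $\CC^n$.

If $\omega_i>\omega_j$, the matrix unit $E_{ij}$ raises depth, by \eqref{shift}. So $E_{ij}f$ vanishes on the line above $z$ for all $f\in R$, and hence $E_{ij}\in\mathfrak{s}$. Let $j$ be the least index such that the $j$th coordinate does not vanish identically on $W$. Then $W\subseteq\langle e_i:\omega_i\geq\omega_j\rangle$, and $W$ contains $E_{ij}W=\CC e_i$ whenever $\omega_i>\omega_j$. So $W$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The weights of $\lambda$ on the $\SL(n)$-module $R_m$ sum to zero. So if $\beta\leq0$ they all vanish; then $\beta=0$, $Z=X$, and $S=\CC$ for $\theta<0$, as required. If $\beta>0$, Lemma \ref{stab} and the hypothesis give $\lieu\cap\mathfrak{s}=0$, that is $\dim Uz=\dim U$, for every $z\in Z$. Theorem \ref{uhat} now applies. Its orbits in $X^{ss}$ are closed and have dimension $\dim\tU$, so $X^s=X^{ss}$. A geometric quotient is categorical, and (Q) follows.
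\end{proof}

\subsection{Necessity of the condition on $\lieu$}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $0\neq\xi\in\lieu$ preserve an extremal subspace $W$ of dimension $k$. The line $\wedge^kW$ has the largest $\lambda$-weight in $\wedge^k\CC^n$, and this weight is positive. Let $M=(\wedge^k\CC^n)^{\otimes N}$ and let $m_0$ span $(\wedge^kW)^{\otimes N}$, where $N$ is so large that the weight of $m_0$ exceeds all weights of $\CC^n$. As $\xi$ is nilpotent, $\xi m_0=0$. Take
\[
X=\PP(M\oplus\End\CC^n),\qquad L=\calo(1),
\]
with $\SL(n)$ acting on $\End\CC^n$ by left multiplication. Then $\beta>0$ is the weight of $m_0$. Choose a linear form $\sigma$ on $M$ of weight $\beta$ with $\sigma(m_0)\neq0$. Both $\sigma$ and $\det$ are $U$-invariant. If $0<\theta<\beta$, then by \eqref{power} $S$ contains some $f=\sigma^a\det^b$ with $a,b>0$.

Suppose that (Q) holds. Then $\phi$ maps $X_f$ onto the affine variety $V=\Spec S_{(f)}$. Right multiplication on $\End\CC^n$ gives a second action of $\SL(n)$, which commutes with $\tU$ and fixes $f$. It induces an action on $V$ for which $\phi$ is equivariant.

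We claim that every stabiliser of this action has unipotent identity component. For invertible $g$, let $\rho_l(g)\neq0$ be the wedge product of the last $l$ rows of $g$. This is $U$-invariant and transforms by a character of $\TT$. The characters of $\sigma$ and $\det$ generate a subgroup of finite index in the character group of $\TT$. So there are integers $e>0$, $i$ and $j$ such that $\sigma^i\det^j\rho_l^{\otimes e}$ is $\TT$-invariant, and by \eqref{local} this function factors through $V$. If $h\in\SL(n)$ fixes $\phi[m,g]$, it follows that $\rho_l(gh)^{\otimes e}=\rho_l(g)^{\otimes e}$. As this holds for each $l$, the matrix $ghg^{-1}$ is upper triangular with only finitely many possible diagonals. Since $\phi$ is surjective, the claim follows.

By (F3), the closed orbits in $V$ therefore have finite stabilisers. Every orbit has a closed orbit in its closure, so all stabilisers are finite. But for every $t\in\CC$
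\[
\phi[m_0,\exp(t\xi)]=\phi(\exp(t\xi)[m_0,1])=\phi[m_0,1],
\]
so $\phi[m_0,1]$ has infinite stabiliser. This is a contradiction.
\end{proof}

\section{Some applications}

\begin{ex}\label{jets}
\textbf{Reparametrisation groups.} For $\GG_n$ we have $\omega_i=i$ and
\[
p_{i,j}(\alpha)=\sum_{l_1+\dots+l_i=j}\alpha_{l_1}\cdots\alpha_{l_i}.
\]
So $\lieu$ consists of the strictly upper triangular matrices with $(i,j)$ entry $i\,a_{j-i+1}$, where $a_2,\dots,a_n\in\CC$. If such a matrix preserves $\langle e_{l+1},\dots,e_n\rangle$, its entries with $i\leq l<j$ vanish. For these entries $j-i+1$ takes all the values $2,\dots,n$, so the matrix is zero. Hence Theorem \ref{main}(ii) applies to $\GG_n$, for every linear action of $\SL(n)$. For instance, if $X$ is the projective space of $n\times k$ matrices with $k\geq2$, then $\dim UZ=n+k-2<\dim X$, and the geometric quotient is non-empty.
\end{ex}

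\begin{ex}\label{two}
\textbf{The case $n=2$.} Here $\tU$ is a Borel subgroup of $\SL(2)$, and $\SL(2)\times_{\tU}X\cong\PP^1\times X$. Putting $a=r_\chi/(\omega_2-1)$, the classical transfer principle gives
\[
S\cong\bigoplus_{m\geq0}H^0\big(\PP^1\times X,\calo(am)\boxtimes L^{\otimes cm}\big)^{\SL(2)}.
\]
This linearisation is ample when $\theta>0$, and then (Q) follows from (F1). The lower bound in \eqref{wa} is zero, so for $n=2$ the statement of \cite[Theorem 1.1]{BK} is correct.
\end{ex}

\begin{ex}\label{G3}
\textbf{Jets of order $3$.} The interval \eqref{wa} must be changed even for groups satisfying the hypothesis of Theorem \ref{main}(ii). For $\GG_3$ it is $12<\theta<18$. Let $X=\PP(\End\CC^3)$ with the action by left multiplication, and let $L=\calo(18)$. With $\eta=E_{12}+2E_{23}$ we have $U=\{1+a\eta+b\eta^2\}$, and the image of $\tU$ in $\mathrm{PGL}(3)$ is the stabiliser of the line $\CC\eta$ under conjugation. The $(1,3)$ entry $F(g)$ of $\mathrm{adj}(g)\,\eta\,g$ is a $U$-invariant cubic of weight $3$. So for $0<\theta<18$, \eqref{power} gives some $f=F^i\det^j\in S$ with $i,j>0$.

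Let $\mathcal{N}$ be the irreducible five-dimensional affine variety of nilpotent $3\times3$ matrices with $(1,3)$ entry $1$. The map $g\mapsto g^{-1}\eta g/(g^{-1}\eta g)_{13}$ identifies $X_f/\tU$ with the smooth open subset of matrices of rank two in $\mathcal{N}$. Its complement has dimension three and contains $E_{13}$. By \eqref{local}, $\Spec S_{(f)}$ is therefore the normalisation of $\mathcal{N}$, and the points above $E_{13}$ are not in the image of $\phi$. So (Q) fails for every character satisfying \eqref{wa}.
\end{ex}

\end{document}
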